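# Defect nucleation throughout the Benjamin–Feir unstable region of the one-dimensional complex Ginzburg-Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove that, at every point on or beyond the Benjamin–Feir line, arbitrarily weak modulations of the uniform oscillation create space-time defects in sufficiently large systems. The same holds for every Eckhaus-unstable plane wave when the linear dispersion is positive. No condition is placed on the size of the dispersion coefficients or on the shape of the unstable band. The mechanism is a weak source that accelerates slowly and raises the local wavenumber to the edge of the existence band.

## 1. A test for phase turbulence

The complex Ginzburg-Landau equation (CGL)

$$\partial_tA=A+(1+ib_1)\partial_x^2A-(b_3-i)|A|^2A,\qquad b_1,b_3>0,$$

has two disordered regimes beyond the Benjamin–Feir (BF) line $b_1=b_3$. In defect turbulence $A$ has space-time zeros, and in phase turbulence it has none [14]. Chaté [3] reviewed the numerical lines ${\sf L}_1$ and ${\sf L}_3$ separating them, and observed that ${\sf L}_1$ drifts toward BF as the size $L$ grows. He asked whether it reaches BF, and whether $|A|$ and the phase gradient obey strict bounds that forbid nucleation.

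Later numerical work is divided. Egolf and Greenside [8] found evidence for a crossover. Brusch et al. [1] traced nucleation to a saddle-node of modulated amplitude waves, and conjectured that its infinite-period limit bounds the region where defects form.

On the rigorous side, Eckmann, Gallay and Wayne [7] constructed phase slips for the real equation. Van Baalen [15] proved that a class of small even data stays defect-free when $b_1^2<1/2$ and $(b_1/b_3-1)^{1/2}\lesssim L^{-32/37}$, a region that closes onto BF as $L\to\infty$. I show that every such region must close.

Rescale $A$ by $\sqrt{b_3}$ and put $\alpha=b_1>0$, $\beta=-1/b_3<0$, $\gamma=\alpha-\beta$:

$$A_t=A+(1+i\alpha)A_{xx}-(1+i\beta)|A|^2A.\tag{1}$$

The plane waves are $A_q=\sqrt R\,e^{i(qx-\Omega t)}$, with $R=1-q^2$ and $\Omega=\beta+\gamma q^2$. They are unstable to long waves when

$$E_0(q)=4(1+\beta^2)q^2-2(1+\alpha\beta)R>0,$$

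which is the Eckhaus criterion. Call a function $A(x)$ an *$\eta$-modulation of $A_q$* if

$$\sup_x\big(\,\big||A|^2-R\big|+|A_x/A-iq|\,\big)<\eta .$$

A space-time parallelogram *contains a defect* if $A$ has nonzero winding number around its boundary.

**Theorem.** *Let $b_1,b_3>0$, $0\le q<1$, $E_0(q)\ge0$ and $\eta>0$. There are a bounded interval, a smooth $\eta$-modulation $A_*$ of $A_q$ on it, a number $\eta'>0$ and a parallelogram in $t>0$ with the following property. Every solution with $|A(\cdot,0)|\le2$ on the line and $|A(\cdot,0)-A_*|<\eta'$ on the interval has a defect in the parallelogram.*

**Corollary.** *Let $b_1\ge b_3$ and $0<\eta<1$. There are $L_*,t_*,n_*>0$ such that:*

1. *Every ring of length $L\ge L_*$ carries a nonempty $C^1$-open set of $\eta$-modulations of the uniform oscillation, with zero winding number, each producing at least $n_*L$ defects before time $t_*$.*
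2. *Let the initial condition on the line be a stationary ergodic field bounded by 2. Suppose that its support, for locally uniform convergence, contains all $\eta$-modulations of the uniform oscillation. Then almost surely the defects formed before $t_*$ have positive lower density.*

*Proof.* Take $q=0$. Extend $A_*$ by bringing $\log A_*$ slowly back to zero on both sides. Well-separated copies of this block give (1). Birkhoff's theorem, applied to the event that the field is $\eta'$-close to $A_*$ on the interval, gives (2). ∎

The proof follows a source, that is, a front emitting waves on both sides, whose speed changes logarithmically in time. Khanin, Khmelev and Sobolevskii [11] used such an acceleration, imposed by an external potential, to produce unbounded velocities in a Hamilton–Jacobi equation.

Here there is no forcing, and the source travels through strongly unstable waves. Its approximate description must therefore be accurate to $e^{-\Lambda|t|}$, with $\Lambda$ larger than every growth rate. I obtain this by continuing time to a convex domain close to a half-plane. In such a domain only real growth rates matter, and their structure is simple for all $b_1,b_3>0$.

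Fix $q_0>q$ close to $q$, so that $E_0>0$ on $[q_0,1)$. From now on $q$ is a variable. The other constants are chosen in the order

$$\Lambda,\ \Lambda_1,\ q_1,\ \delta,\ \lambda_1,\ \varepsilon,\ \kappa,\ h,$$

with $q_1>q_0$ close to 1 and the last five small. The constant in $O(\varepsilon)$, $O(\kappa)$ or $O(h^j)$ may depend only on the choices made before that parameter.

## 2. Objects

### 2.1 Plane waves

For $A=e^{\rho+i\phi}$ and $u=(\rho,\phi)$, equation (1) reads

$$\mathcal E(u):=u_t-\begin{pmatrix}1&-\alpha\\ \alpha&1\end{pmatrix}\left[u_{xx}+\binom{\rho_x^2-\phi_x^2}{2\rho_x\phi_x}\right]-\binom10+e^{2\rho}\binom1\beta=0 .$$

This system also makes sense for complex $u$. Linearize it at $A_q$ in a frame $y$ moving with speed $2\gamma q-v$, so that $v$ is the relative group velocity. On $e^{\lambda t+\nu y}$ the linearization acts as

$$\mathbf p=\begin{pmatrix}a+2R&b\\2\beta R-b&a\end{pmatrix},\qquad a=\lambda+(v+2\beta q)\nu-\nu^2,\quad b=\alpha\nu^2+2q\nu .$$

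With $\tilde\lambda=\lambda+v\nu$ and $E(\nu)=(1+\alpha^2)\nu^2+4\gamma q\nu+E_0$, its determinant is

$$\begin{aligned}p&=(a+R)^2+(b-\beta R)^2-(1+\beta^2)R^2\\&=\tilde\lambda^2+2\tilde\lambda(R+2\beta q\nu-\nu^2)+\nu^2E(\nu).\end{aligned}\tag{2}$$

A *crossing* is a real pair $(\lambda,k)\ne(0,0)$ with $\lambda\ge0$ and $p(\lambda,ik)=0$.

**Lemma 1.** *Let $0<q<1$.*

*(a) For each $v$ there is at most one pair of crossings $(\lambda,\pm k)$. At a crossing, $k\neq0$, $v>0$, and the real differential of $(\lambda,k)\mapsto p(\lambda,ik)$ is invertible.*

*(b) For $v\le0$ and $\lambda>0$, two roots $\nu$ lie on each side of the imaginary axis.*

*(c) For $q$ close to 1, every $k\in(0,1]$ is a crossing for some $v(k)>0$ and $\lambda(k)>0$. The function $v(k)$ is continuous and tends to $0$ with $k$. As $q\to1$, $\lambda(1)\to1$ and $v(1)\to\alpha-2\beta$.*

*Proof.* Since $p(\lambda,0)=\lambda(\lambda+2R)$, a crossing has $k\ne0$. Put $N=\lambda+k^2+R$, $m=\alpha k^2+\beta R$ and $\vartheta=\beta+v/(2q)$. Then ${\rm Im}\,p=4qk(\vartheta N-m)$. It vanishes when $m=\vartheta N$, that is, when

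$$v=2q(\gamma k^2-\beta\lambda)/N>0.\tag{3}$$

On this line of the $(N,k^2)$ plane,

$$\frac{{\rm Re}\,p}{1+\vartheta^2}=N^2-\frac{4q^2\vartheta}{\alpha}N+\frac{4q^2\beta R}{\alpha}-\frac{(1+\beta^2)R^2}{1+\vartheta^2}.$$

The constant term is negative, so there is exactly one positive root and it is simple. This proves (a). Part (b) follows by continuation from $\lambda=+\infty$, where $\nu^2\sim\lambda/(1\pm i\alpha)$.

For (c), fix $k$ and define $v$ by (3). It remains to solve

$$(1+m^2/N^2)(N^2-4q^2k^2)=(1+\beta^2)R^2 .$$

The left side increases to infinity with $N$. At $N_0=k^2+R$, the left side minus the right side equals

$$k^2\big[(1+\alpha^2)k^2+2(1+\alpha\beta)R-4q^2(1+m^2/N_0^2)\big].$$

For small $R$ this is negative. That is immediate when $(1+\alpha^2)k^2\le1$, and for the remaining $k\le 1$ we have $m/N_0\to\alpha$ uniformly. Hence there is a unique solution $N>N_0$. It tends to $R$ as $k\to0$, and to 2 when $k=1$ and $q\to1$. ∎

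### 2.2 A mode that makes a defect

Solutions of (1) with $|A(\cdot,0)|\le2$ exist for all time and obey $|A|\le C_0(\alpha,\beta)$ [4]. Let $|B|\le C_0$, and let $B$ solve (1) up to a residual $F$. The kernel of $e^{t(1+i\alpha)\partial_x^2}$ has Gaussian modulus. Duhamel's formula and Gronwall's inequality therefore give, for some $\Lambda_0(\alpha,\beta)$,

$$\begin{aligned}|A-B|(x_*,t)\le{}&Ce^{\Lambda_0t}\sup_xe^{-|x-x_*|}|A-B|(x,0)\\&+C\sup_{0\le t'\le t}e^{\Lambda_0(t-t')}\big\|e^{-|x-x_*|}F(\cdot,t')\big\|_{L^2}.\end{aligned}\tag{4}$$

Set $\Lambda=\Lambda_0+2\gamma$. Let $\Lambda_1$ be $e^{\Lambda}$ times a large absolute constant, fixed in section 3.4.

A crossing with $k>0$ gives a linear mode $A_q(1+z)$, where

$$z=e^{\lambda t}(e^{-iky}+e_+e^{iky}).$$

In the equation for the $e^{iky}$ component, $e_+$ is multiplied by a number of real part $\lambda+k^2+2qk+R$, and the other term is $(1+i\beta)R$. Thus $e_+=O(R)$ when $k$ is near 1.

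**Lemma 2.** *Suppose that $R$, $|\lambda-1|$ and $|k-1|$ are below a constant depending on $\alpha,\beta$. Let $A=A_q(1+h^{3/4}z+O(h^{7/8}))$ uniformly on the line at $t=-3$. For small $h$, there is a parallelogram within distance $O(\log(1/h))$ of the origin, independent of the error term, that contains a defect. On its boundary $|A|\ge|A_q|/4$.*

*Proof.* This is a dominant-mode bootstrap, as in [9]. Write $A=A_q(1+h^{3/4}z+Z)$. While $|Z|\le1$ and $h^{3/4}e^{\lambda t}\le2$,

$$Z_t=(1+i\alpha)(Z_{xx}+2iqZ_x)+O(R)\big(|Z|+h^{3/2}e^{2\lambda t}\big).$$

The linear semigroup has $L^\infty$ norm at most $Ce^{t}$. Hence

$$|Z|\le Ch^{7/8}e^{(1+CR)t}+CR\,h^{3/2}e^{2\lambda t}.$$

We may assume $(1+CR)/\lambda<7/6$, so the first term is $o(1)$. Thus $A/A_q$ stays within $1/4$ of $1+h^{3/4}e^{\lambda t-iky}$. On the boundary of the set

$$\tfrac12\le h^{3/4}e^{\lambda t}\le2,\qquad \tfrac\pi2\le ky\le\tfrac{3\pi}2,$$

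this last function has modulus at least $1/2$ and winding number $\pm1$. ∎

Choose $q_1$ so that, for all $q\ge q_1$, Lemma 1(c) holds and the crossing $k=1$ satisfies the hypotheses of Lemma 2.

### 2.3 Weak sources

Let $I=[q_0,q_1]$ and $w=2\gamma\delta$. For $q$ near $I$, look for solutions

$$u=\big(\rho(y),\ \phi(y)-[\beta+\gamma(\delta^2-q^2)]t\big),\qquad y=x-2\gamma qt .$$

This gives an analytic ODE for $(\rho,\rho',\phi')$, which I treat by the usual reduction [6]. Its equilibria are the waves $q\pm\delta$, with relative velocities $v=\pm w$. Their eigenvalues are the roots of $p(0,\nu)/\nu$.

At $\delta=0$ these eigenvalues are $0$ and the two roots of $E$, which have negative real parts. For small $\delta$ the small eigenvalue is $\mp2Rw/E_0+O(\delta^2)$. The one-dimensional center manifold therefore contains an orbit of size $O(\delta)$ from $q-\delta$ to $q+\delta$. This is the source. Write $\mu_*(q)=O(\delta)$ for its decay rate as $y\to+\infty$.

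The orbit is a branch of a one-dimensional unstable manifold falling into an attracting equilibrium. It thus extends holomorphically to complex $q$ near $I$. Fix its position and phase by requiring $\phi(y)-(q\pm\delta)y\to0$ as $y\to\pm\infty$.

Let $\partial_t+L_q$ be the linearization at the source, acting on $W=(W^\rho,W^\phi)$. Lowering the speed of the frame by $\xi$ adds $\xi\partial_y$. Put $\xi_1=v(1)-w$, with $v(1)$ computed for the wave $q_1+\delta$, and

$$\mathcal P=(I\times\{0\})\cup(\{q_1\}\times[0,\xi_1]).$$

**Lemma 3.** *For small $\delta$ there are $\mu_0,\lambda_1>0$ such that the following hold uniformly for real $(q,\xi)$ near $\mathcal P$.*

*(i) For $0\le\lambda\le4\Lambda_1$, the equation $(\lambda+L_q)W=f$ has a linear solution operator with*

$$\|(1+e^{\mu_0y})(W^\rho,W',W'',\lambda W)\|_{L^2}+|W(0)|\le C\|(1+e^{\mu_0y})f\|_{L^2}.$$

*(ii) For $0\le\lambda\le\lambda_1$ and $f$ supported in $y\ge0$, the solution of $(\lambda+L_q+\xi\partial_y)W=f$ that vanishes for $y\le0$ obeys the same bound without weights.*

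*In (i) and (ii), all derivatives of $W$ in $(q,\xi)$ obey the same bounds.*

*(iii) For $\lambda_1/4\le\lambda\le4\Lambda_1$, the operator $\lambda+L_q:H^2\to L^2$ is invertible with weight $e^{\mu y}+e^{-\mu'y}$. Here $0<\mu<\mu_*(q)$ and $\mu'>0$ can be chosen locally constant in $q$.*

*Proof.* Take first $\delta=v=0$. By (2) and Lemma 1(b), there is $\mu_0>0$ such that, for $0\le\lambda\le4\Lambda_1$, two roots have ${\rm Re}\,\nu<-2\mu_0$ and two have ${\rm Re}\,\nu\ge0$. The operator is then invertible with weight $e^{\mu_0y}$, and remains so for small $\delta$. This inverse is the operator in (i). It gives the bound on $y\ge0$.

For the other bounds, put $X=(W^\rho,W',\lambda W^\phi)\in\mathbb C^4$. On either half-line

$$X'=\mathcal A_\pm(\lambda)X+F,\qquad |F|\le C(|f|+e^{-c|y|}|X|),$$

and the fourth component of $F$ is zero. The eigenvalues of $\mathcal A_\pm$ are the roots of $p$. For small $\lambda$ one of them is the simple slow root $-\lambda/v+O(\lambda^2)$, whose mode decays away from the source.

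The left eigenvector of the slow root is $(0,0,0,1)+O(\lambda)$. The slow component of $X$ therefore has forcing $O(\lambda|F|)$ and initial value $O(\lambda)(|W|+|W'|)(0)$. Its kernel has $L^1$ norm $O(1/\lambda)$ and $L^2$ norm $O(\lambda^{-1/2})$, so it is bounded uniformly as $\lambda\to0$.

On $y<0$, integrate the two modes with ${\rm Re}\,\nu<-\mu_0$ from $-\infty$, and the other two from $0$. By Lemma 1(b) the latter do not grow toward the left. Each use of Young's inequality lowers the permitted growth rate of $X$ by $c$. After finitely many steps it is zero, which proves (i).

In (ii), the three nonzero roots at $\lambda=0$ have negative real parts when $\xi=0$. As $\xi$ increases to $\xi_1$ they cannot reach the imaginary axis. Indeed, the root $0$ stays simple, and by Lemma 1(a,c) the only crossing has $\lambda>0$. So all modes may be integrated to the right when $\lambda\le\lambda_1$. The term $e^{-cy}|X|$ is handled by Gronwall's inequality on a bounded interval and is absorbed beyond it.

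Differentiating in $(q,\xi)$ gives the same problems, with forcing controlled by $W^\rho$ and $W'$. This proves the bounds on the derivatives.

For (iii), I claim that the two right-hand roots with ${\rm Re}\,\nu>-\mu_0$ satisfy ${\rm Re}\,\nu>-\mu_*$ for $0<\lambda\le4\Lambda_1$. Near $\lambda=v=0$, their sum and product are real analytic. By (2), the product has the sign of $\lambda$, and the $\lambda$-derivative of the sum at that point is

$$-{\rm Res}_{\nu=0}\frac{p_\lambda}{p}=\frac{8\gamma qR-4\beta qE_0}{E_0^2}>0 .$$

At $\lambda=0$ the sum is $-\mu_*$. This proves the claim for $\lambda\le\lambda_0$, with $\lambda_0$ independent of $\delta$. For $\lambda\ge\lambda_0$ and small $\delta$, both roots have positive real parts.

We may therefore move the weight from $e^{\mu_0y}$ to the stated one without meeting an asymptotic root. This changes neither the Fredholm index nor the kernel [13]. ∎

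### 2.4 The accelerating source

Let $\ell=e^{1/\kappa}$ and, for ${\rm Re}\,S>-1/2$,

$$\Gamma(S)=\kappa\log\frac{S+\ell}{S+1},\qquad Q(S)=q_0+(q_1-q_0)\Gamma(S/\ell)-\frac{\xi_1}{2\gamma}\Gamma(S).$$

Then $\Gamma(0)=1$, $\Gamma(S)=O(\kappa\ell/|1+S|)$, and $\Gamma',Q'=O(\kappa/|1+S|)$.

Put $s=-t$ and $S=hs$. Let $y$ be the coordinate in the frame moving with speed $2\gamma Q(S)$, and put $Y=hy$. Thus $\partial_t$ becomes $-\partial_s-2\gamma Q\partial_y$. From now on $y$ is real and $s$ is complex.

The source sits at $Y=0$. As $S$ decreases from $\ell^2$ to $\ell$, its wavenumber rises from about $q_0$ to about $q_1$. The defect will be seeded in the emitted wave, at the *tip* $(Y,S)=(\ell,0)$. The last term of $Q$ slows the frame so that the seed has a real growth rate there.

Write $\tau={\rm Im}\,s$, $T=h\tau$, $r=|(Y-\ell,T)|$, and

$$\psi(Y,T)=\varepsilon\Big(\sqrt{1+r^2}+\sqrt{1+(Y-\ell)^2}-2\Big).$$

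The domains are

$$K_n=\{(y,s):\ |Y|<\ell^2/\varepsilon,\ \ {\rm Re}\,s>n+\psi(Y,T)/h\},\qquad 0\le n\le\ell^2/h+1 .$$

Let $\Sigma_n$ be the part of the boundary where ${\rm Re}\,s=n+\psi/h$, with coordinates $(y,\tau)$. All estimates below are uniform in $n$.

**Lemma 4.** *There is a function $U$ on $K_0$, holomorphic in $s$ and real for real $s$, with $\mathcal E(U)=O(h^3/|1+S|)$. It is a finite sum*

$$U=\chi_+U^++\chi_-U^-+\sum_{j\ge0} h^jz_j,\qquad U^\pm=\sum_{j\ge0}\big(h^j\rho_j^\pm,\ h^{j-1}\Phi_j^\pm\big)(Y,S).$$

*Here $\chi_\pm(y)$ is a partition of unity with $\chi_\pm=1$ for $\pm y\ge1$, and the $z_j$ decay exponentially in $y$. For bounded $y$, the leading term is the source with parameter $Q(S)$. The outer wavenumbers are $\partial_Y\Phi_0^\pm=Q(\sigma)\pm\delta$, with $\sigma=S\pm(Y/w)(1+O(\kappa))$.*

*Proof.* The leading outer equations are $e^{2\rho_0}=1-q^2$ and $\partial_S\Phi_0=\Omega(q)-2\gamma Qq$, with $q=\partial_Y\Phi_0$. On $Y=0$ prescribe $q=Q\pm\delta$. Both signs give $\partial_S\Phi_0=\beta+\gamma(\delta^2-Q^2)$, so the two phases can be taken equal there.

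The characteristic emitted at $S=\sigma$ carries $q=Q(\sigma)\pm\delta$ and satisfies

$$Y=\pm w(\sigma-S)+2\gamma\int_S^\sigma(S'-S)Q'(S')\,dS' .$$

For $\sigma-S$ in a neighborhood of a narrow sector about the positive axis, $\partial_\sigma Y=\pm w+O(\kappa)$. The contraction principle gives $\sigma$, holomorphic on a complex neighborhood of $\{\pm Y\ge0,\ {\rm Re}\,S\ge0\}$ of fixed width.

At order $j\ge1$, the first equation of the system determines $\rho_j$ algebraically. The second minus $\beta$ times the first is a transport equation for $\Phi_j$ along the same characteristics. The boundary values $\Phi_j^\pm(0,S)$ are free.

Take $\Phi_1^\pm(0,S)=0$, and let $z_0$ be the source minus its two cut-off asymptotes. Expand the outer functions in $Y=hy$. At order $h^j$, $j\ge1$, the remaining equation is

$$L_{Q(S)}\Big[z_j+\sum_\pm\chi_\pm\cdot\big(0,\Phi^\pm_{j+1}(0,S)\big)\Big]=f_j,$$

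where $f_j$ is known and exponentially localized.

Split $f_j$ at $y=0$ and use the operators of Lemma 3(i,ii) at $\lambda=0$, which extend holomorphically in $q$. The three nonzero roots are off the imaginary axis, so $W^\rho$ and $W'$ decay exponentially. The limits of $W^\phi$ at $\pm\infty$ define $\Phi_{j+1}^\pm(0,S)$, and the rest defines $z_j$. Continue until the residual is $O(h^3)$.

On $K_0$ we always have $|\sigma|\ge c\varepsilon\ell$, and also $|S|\ge c\varepsilon\ell$ where $Y\le\ell/2$. At such arguments $Q$ is within $O(\kappa)$ of $I$, as the construction requires. Between $Y=\ell/4$ and $Y=\ell/2$, interpolate from $\sum h^jz_j$ to the function $z_0$ with parameter $q_0$. This costs an exponentially small error.

Finally, as $S\to\infty$, everything entering $\mathcal E(U)$ converges at the rate $1/S$ to the exact source $q_0$. This gives the factor $1/|1+S|$. ∎

Let $P$ be the linearization of $\mathcal E$ at $U$. Its variable coefficients multiply only $W^\rho$ and $\partial_yW$. To freeze them on $\Sigma_n$, let $\tilde r$ be $nh$ plus a smooth truncation of $r$ to $[1,\ell^2]$, and set

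$$\pi(r)=(q(r),\xi(r))=\big(q_0+(q_1-q_0)\Gamma(\tilde r/\ell),\ \xi_1\Gamma(\tilde r)\big).$$

This path is within $O(\kappa)$ of $\mathcal P$. It is constant for $r\le1/2$ and for $r\ge2\ell^2$, and $|r\pi'|+|r^2\pi''|=O(\kappa)$.

Up to factors independent of $\kappa$, we have $|1+S|\asymp1+r+nh$ and $|\ell+\sigma|\asymp\ell+r+nh$. The bounds on $\Gamma$ then give, for small $h$,

$$P=-\partial_s+L_{q(r)}+\xi(r)\partial_y+\text{terms with coefficients }O(\kappa).\tag{5}$$

## 3. Nucleation

### 3.1 The linear problem in complex time

For fixed $y$, the boundary of $K_n$ is a graph of slope at most $\varepsilon$. Let $\mathcal C$ be its Cauchy projection, and let $H_n$ be the range of $\mathcal C$ in $L^2(\Sigma_n,dy\,d\tau)$, with norm $\|\cdot\|_n$. Elements of $H_n$ are holomorphic in $s$ on $K_n$. Let $\Pi$ be the Fourier projection onto the modes $e^{-i\omega\tau}$ with $\omega>0$.

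I use the classical $L^2$ bounds for Cauchy integrals on Lipschitz graphs and their commutators [2]:

$$\|\mathcal C-\Pi\|\le C\varepsilon,\qquad\|[a,\mathcal C]\|\le C\|a\|_{\rm BMO},\qquad\|[a,\mathcal C]\partial_s\|\le C\|\partial_\tau a\|_\infty.\tag{6}$$

Restriction and $\partial_s$ map $H_n$ to $H_{n+1}$ with absolute bounds.

On $\Sigma_n$ the derivatives in $P$ become

$$\partial_s=(i+\psi_T)^{-1}\partial_\tau,\qquad\partial_y|_s=\partial_y-\psi_Y\partial_s.\tag{7}$$

These formulas define $P$ on arbitrary functions on $\Sigma_n$. Integration by parts shows that both operators commute with $\mathcal C$. Let $JW$ denote $W^\rho$ together with all first and second derivatives of $W$.

**Proposition.** *There are linear maps $G_n$, preserving reality for real $s$, such that for $f\in H_n$ the function $W=G_nf$ is holomorphic in $s$ on $K_n$ and*

$$\|f-PW\|_{n+1}\le\tfrac12e^{-\Lambda}\|f\|_n,\tag{8}$$

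$$\|JW\|_n+\sup_{K_{n+1}}\big(|W|+|\partial_yW|\big)\le Ch^{-1/2}\|f\|_n.\tag{9}$$

The proof occupies sections 3.2–3.4. I first solve on $\Sigma_n$ without regard to holomorphy, and then project.

Normalize $\|f\|_n=1$ and extend $f$ by zero in $y$. Let $\zeta(\omega)$ vanish for $\omega<0$, equal 1 on $[0,\Lambda_1]$, and decrease smoothly to zero at $2\Lambda_1$. Write $\zeta=\zeta_0+\zeta_1$, with $\zeta_0$ supported in $[0,\lambda_1]$ and $\zeta_1$ smooth and supported in $[\lambda_1/2,2\Lambda_1]$. Regarding these as Fourier multipliers in $\tau$, split

$$\zeta f=g_-+g_0+g_1,\qquad g_-=1_{y<0}\zeta f,\quad g_0=1_{y>0}\zeta_0f,\quad g_1=1_{y>0}\zeta_1f .$$

### 3.2 The frequencies without a crossing

For $\psi=0$, the operator $-\partial_s$ acts on $e^{-i\omega\tau}$ as $\lambda=\omega$. For each constant parameter $\pi$ near $\mathcal P$, apply Lemma 3(i) to $g_-$ and Lemma 3(ii) to $g_0$, frequency by frequency. Call the sum $W(y,\tau;\pi)$. Plancherel's theorem and Sobolev embedding in $\pi$ give

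$$\big\|\sup_\pi|\partial_\pi^jJW|\big\|_{L^2}\le C\qquad(j\le2).$$

Substituting $\pi=\pi(r)$ produces terms with an undifferentiated phase, which $J$ does not control. To remove them, let $\langle\cdot\rangle_r$ be the mean over the circle of radius $r$, and put

$$V^0=W(\cdot\,;\pi(r))-(0,M(r)),\qquad M'(r)=\pi'(r)\cdot\langle\partial_\pi W^\phi(\cdot\,;\pi(r))\rangle_r,\quad M(\infty)=0 .$$

In $JV^0$, the phase now enters without a space-time derivative only through $\partial_\pi^jW^\phi-\langle\partial_\pi^jW^\phi\rangle_r$, $j=1,2$. The coefficients of these terms are $O(\kappa)$ divided by the unscaled radius $r/h$. Wirtinger's inequality on each circle gives

$$JV^0=(JW)(\cdot\,;\pi(r))+O_{L^2}(\kappa).$$

The drift $\xi$ was omitted when solving for $g_-$. This is harmless: $\xi=O(\kappa)$ for $Y\le\ell/2$, and beyond that the solution is exponentially small. By (5) and (7),

$$\|JV^0\|\le C,\qquad\|PV^0-g_--g_0\|=O(\varepsilon)+O(\kappa).\tag{10}$$

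We also need the phase itself. Integration from $y=0$ bounds $W$ and its $\pi$-derivatives in $L^2(d\tau)$ by $C(1+|y|)^{1/2}=O(h^{-1/2})$. Cauchy–Schwarz on $r\le2\ell^2$ then bounds $M$ independently of $h$. Since $M$ is supported in that disc,

$$\sup_y\|V^0(y,\cdot)\|_{L^2}=O(h^{-1/2}).\tag{11}$$

### 3.3 The crossing

Let $P_+$ be the linearization at $U^+$. It is defined on $-c<Y<\ell^2/\varepsilon+1$, where it is a semiclassical operator in $(Y,T)$ whose coefficients have bounded derivatives. By (7), its principal symbol on $e^{i(ky-\omega\tau)}$ is $\mathbf p$ evaluated at

$$\lambda=\frac{\omega}{1-i\psi_T},\qquad\nu=ik+\psi_Y\lambda ,$$

with the local values of $q$ and $v$. Let $D(Y,T,k,\omega)$ be its determinant, and restrict to $\lambda_1/4\le\omega\le4\Lambda_1$. The symbol is elliptic for $|k|\ge k_0$, with $k_0$ fixed.

**The bracket.** I show that convexity of $\psi$ gives Hörmander's solvability sign [10]. Put $Z=(p_\nu,ip_\lambda)$ and let $\psi''$ be the Hessian. Differentiation gives

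$$(D_k,-D_\omega)=iZ+O(\varepsilon),$$

$$(D_Y,D_T)=\omega\psi''Z+O(\varepsilon)|\psi''|+O(\kappa)/(1+r).$$

Therefore

$$\frac{\{D,\bar D\}}{2i}={\rm Im}\big(D_k\overline{D_Y}-D_\omega\overline{D_T}\big)=\omega\,\psi''(Z,\bar Z)+O(\varepsilon)|\psi''|+\frac{O(\kappa)}{1+r}.$$

Where $|D|$ is below a fixed small constant, compactness places us near a crossing. There Lemma 1(a) says that ${\rm Re}\,Z$ and ${\rm Im}\,Z$ are uniformly independent, so $\psi''(Z,\bar Z)\ge c\,{\rm tr}\,\psi''$. Moreover,

$${\rm tr}\,\psi''\ge\varepsilon(1+r^2)^{-1/2}+\varepsilon\big(1+(Y-\ell)^2\big)^{-3/2}.$$

Take $\varepsilon$ small, and then $\kappa$ small. Where $|D|$ is small, the bracket is then bounded below by a positive constant independent of $h$, $n$ and $T$.

**Solving outside the source.** I use the standard Weyl calculus and Gårding's inequality [10], and write the same letter for a cutoff and its quantization. Choose cutoffs supported in the region just described:

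- $\chi_0(Y,\omega)$ equals 1 near $[0,\ell^2/\varepsilon]\times{\rm supp}\,\zeta_1$.
- $\chi_1$ is $\chi_0$ times a compactly supported cutoff equal to 1 on $|k|\le k_0$.
- $\chi_2(Y,k,\omega)$ is compactly supported and equals 1 near ${\rm supp}\,\chi_1$.

Let $\mathbf D$ quantize a bounded symbol equal to $D$ near ${\rm supp}\,\chi_2$, and put $\mathbf A=\mathbf D\mathbf D^*+(1-\chi_2)^2$. Then

$$\begin{aligned}\langle\mathbf Az,z\rangle={}&\|({\rm Re}\,\mathbf D)z\|^2+\|({\rm Im}\,\mathbf D)z\|^2+\|(1-\chi_2)z\|^2\\&+h\big\langle{\rm Op}\big(\{D,\bar D\}/2i\big)z,z\big\rangle+O(h^2)\|z\|^2 .\end{aligned}$$

For a large constant $C_1$, the symbol $C_1(|D|^2+(1-\chi_2)^2)+\{D,\bar D\}/2i$ is uniformly positive. Multiply the first three terms by $C_1h\le1$ and apply Gårding's inequality. This gives $\mathbf A\ge ch$.

Thus $z=\mathbf D^*\mathbf A^{-1}g_1$ has norm $O(h^{-1/2})$, and $\chi_1\mathbf Dz=\chi_1g_1+O(h^\infty)$. Define

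$$V^+={\rm Op}(\chi_1\,{\rm adj}\,\mathbf p)\,z+{\rm Op}\big((\chi_0-\chi_1)\mathbf p^{-1}\big)g_1 .$$

The composition formula gives

$$\|V^+\|_{H^2}=O(h^{-1/2}),\qquad\|P_+V^+-g_1\|=O(h^{1/2}),$$

with derivatives taken in $(y,\tau)$. After a change of size $O(h^\infty)$, the $\omega$-spectrum of $V^+$ lies in a fixed compact subset of $(\lambda_1/4,4\Lambda_1)$.

**Passing through the source.** Let $\chi$ be smooth, equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$. Put $\hat\chi=\chi(y+1)$, so that $\hat\chi g_1=g_1$.

The operator $P\hat\chi-\hat\chi P_+$ has first order. By Lemma 4, it equals an operator $\mathcal T$ up to coefficients $O(h)$, where $\mathcal T$ is obtained by freezing the slow variables at $Y=0$. The coefficients of $\mathcal T$ come from $\hat\chi$ and from the right tail of the source. They vanish for $y<-1$ and decay at a rate $\mu_*+O(\kappa)$.

Freeze $P$ in the same way and replace $\partial_\tau$ by $-i\omega$. The resulting ordinary differential operator $P(\tau,\omega)$ is an $O(\varepsilon)+O(\kappa)$ perturbation of the one in Lemma 3(iii), so it is invertible. Since $\mu<\mu_*$, the operator-valued symbol

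$$\mathcal B(\tau,\omega)=P(\tau,\omega)^{-1}\mathcal T(\tau,\omega)$$

maps $H^2(\mathbb R_y)$ boundedly into an exponentially weighted $H^2$ space. It is smooth, and its $\tau$-derivatives are $O(h)$.

Cut $\mathcal B$ off smoothly in $\omega$ outside the spectrum of $V^+$, and quantize it on the left. The kernel is $O((1+|\tau-\tau'|)^{-2})$, so ${\rm Op}(\mathcal B)$ is bounded. The exponential weight absorbs the freezing errors, which are $O(h(1+|y|))$. Hence $P\,{\rm Op}(\mathcal B)V^+=\mathcal TV^++O(h^{1/2})$.

The function $V^1=\hat\chi V^+-{\rm Op}(\mathcal B)V^+$ therefore satisfies

$$\|V^1\|_{H^2}=O(h^{-1/2}),\qquad\|PV^1-g_1\|=O(h^{1/2}).\tag{12}$$

### 3.4 Restoring holomorphy

Set $G_nf=\mathcal C(V^0+V^1)$. Only the variable coefficients $a$ of $P$ fail to commute with $\mathcal C$.

By (5), each $a(y,\cdot)$ is within $O(\kappa)$ of a function of $\log r$ with Lipschitz constant $O(\kappa)$. The BMO norm of $\log r$ on any line has an absolute bound. So (6) and (10) give $\|[P,\mathcal C]V^0\|=O(\kappa)$.

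The construction of $V^1$ uses only frequencies away from $\omega=0$. Dividing its symbols by $-i\omega$, we can write both $V^1$ and $\partial_y|_sV^1$ as $\partial_sg+O_{L^2}(h^{1/2})$, with $\|g\|=O(h^{-1/2})$. Since $\partial_\tau a=O(h)$, the last bound in (6) gives $\|[P,\mathcal C]V^1\|=O(h^{1/2})$.

Next, $(1-\Pi)f=(\mathcal C-\Pi)f=O(\varepsilon)$. The remaining high frequencies can be written

$$(\Pi-\zeta)f=\partial_\tau g'=i\partial_sg'+O(\varepsilon),\qquad\|g'\|\le1/\Lambda_1 .$$

Together with (10) and (12), these estimates yield

$$f-PG_nf=i\partial_s\mathcal Cg'+O(\varepsilon)+O(\kappa)+O(h^{1/2})\quad\text{in }H_n .$$

In $H_{n+1}$, the first term is at most an absolute constant divided by $\Lambda_1$. Choose $\Lambda_1$ to make this at most $e^{-\Lambda}/4$. Then (8) follows.

The first part of (9) follows from (10) and (12). The second follows from (10)–(12), Cauchy's estimate in $s$, and Sobolev embedding on unit intervals in $y$. Averaging $G_n$ with its Schwarz reflection makes it preserve reality. ∎

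### 3.5 Seeding and correcting

At the tip, the local wavenumber is $q_1+\delta+O(\kappa)$ and $v=v(1)+O(\kappa)$, both real. By Lemma 1(a) there is a crossing $(\lambda,k)=(\lambda(1),1)+O(\kappa)$, to which Lemma 2 applies.

Since $p_\lambda\ne0$ there, the eikonal and transport equations for a WKB solution $\mathbf a\,e^{\Psi/h}$ of $P_+W=0$ can be solved in Taylor series at the tip. Start from $\Psi=ik(Y-\ell)$ on $S=0$, so that

$$\Psi=-\lambda S+ik(Y-\ell)+\cdots .$$

The leading coefficients of $P_+$ are constant up to $O(\kappa)$ on a fixed polydisc. The higher Taylor coefficients of $\Psi$ are therefore $O(\kappa)$.

Realize the amplitude $\mathbf a$, and the quadratic and cubic terms of $\Psi$, by polynomials in the bounded functions $S/(1+S)$ and $\tanh(Y-\ell)$. With $\varrho=|S|+|Y-\ell|$ and $\kappa\ll\varepsilon$, we obtain on $K_0$

$${\rm Re}\,\Psi\le-c\min(\varrho^2,\varrho),\qquad P(\mathbf a e^{\Psi/h})=O(\varrho^3+h\varrho+h^2)\,e^{\Psi/h}.$$

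In particular, $\|\varrho^je^{\Psi/h}\|_{L^2(\Sigma_0)}=O(h^{(j-1)/2})$.

Add $h^{3/4}\mathbf ae^{\Psi/h}$ and its Schwarz reflection to $U$, normalized so that $W^\rho+iW^\phi$ matches the mode $h^{3/4}z$ at the tip. The quadratic terms have frequencies $(2\lambda,0)$ and $(2\lambda,\pm2k)$, which are not crossings by Lemma 1(a). Cancel them at the tip by second harmonics with constant amplitudes $O(h^{3/2})$. Call the result $U_0$.

In $H_0$, the background error is $O(h^2)$. The linear and cubic errors are $O(h^{7/4})$, and the remaining quadratic error is $O(h^{3/2})$. Thus $\|\mathcal E(U_0)\|_0=O(h^{3/2})$.

Now iterate on shrinking domains, in the manner of Neishtadt [12]:

$$W_n=-G_n\mathcal E(U_n),\qquad U_{n+1}=U_n+W_n .$$

Write $\mathcal E(U+W)=\mathcal E(U)+PW+\mathcal N(W)$, where $\mathcal N$ is analytic and at least quadratic in $(W^\rho,\partial_yW)$. Then

$$\mathcal E(U_{n+1})=(1-PG_n)\mathcal E(U_n)+\mathcal N(U_{n+1}-U)-\mathcal N(U_n-U).$$

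As long as both arguments of $\mathcal N$ and their $y$-derivatives are $O(h^{3/4})$, (9) bounds the last difference in $H_{n+1}$ by $Ch^{1/4}\|\mathcal E(U_n)\|_n$. With (8), induction gives

$$\|\mathcal E(U_n)\|_n\le Ch^{3/2}e^{-\Lambda n},$$

$$\|JW_n\|_n+\sup_{K_{n+1}}\big(|W_n|+|\partial_yW_n|\big)\le Che^{-\Lambda n}.\tag{13}$$

The corrections sum to $O(h)$, which closes the induction.

### 3.6 Return to real time

For real $3\le s\le\ell^2/h$, let $d=s-\psi(Y,0)/h$ be the depth in $K_0$. Define

$$(\rho,\phi)=U_0+\sum_n\chi(d-n-2)W_n,\qquad B=\chi(d-1)e^{\rho+i\phi},$$

with $B=0$ where $d\le1$. The support of $B$ does not reach $|Y|=\ell^2/\varepsilon$.

Where $n+2\le d\le n+3$, we have $(\rho,\phi)=U_n+\chi(d-n-2)W_n$. By (13) and Cauchy's estimate, the residual of $B$ on $d\ge2$ is $O(he^{-\Lambda d})$ in $L^2$ of unit $y$-intervals. On $1\le d\le2$ it is bounded.

Take $s=\ell^2/h$ as the initial time and $\{d\ge2\}$ as the initial interval. There $Q(S)$ and $Q(\sigma)$ equal $q_0+O(\kappa)$. So $B$ is an $\eta$-modulation of the wave in the Theorem, once $q_0$ is close to its wavenumber and $\delta,\kappa,h$ are small.

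Put $\eta'=he^{-\Lambda\ell^2/h}$, and let $A_*$ be a smooth $\eta$-modulation within $\eta'$ of $B$. Let $A$ be any solution as in the Theorem.

Apply (4) at the final time $s=3$ and at a point $y_*$ with $|y_*-\ell/h|\le\log^2(1/h)$. The frame speed is at most $2\gamma$, and $s\le d+1+2\varepsilon|y-y_*|$. If $4\varepsilon\Lambda\le1$, then

$$\Lambda_0s-|x-x_*|\le\Lambda s-|y-y_*|\le\Lambda(d+1)-\tfrac12|y-y_*| .$$

The region $d\ge2$ therefore contributes $O(h)$. In the region $d\le2$ we have $\psi/h\ge1$, which forces $|y-y_*|\ge h^{-1/2}$. Its contribution, including that of the arbitrary initial values outside the interval, is exponentially small.

Thus $A=B+O(h)$ on the window $|y-\ell/h|\le\log^2(1/h)$. Expand $U_0$ at the tip, and let $q_*$ be the wavenumber there. Up to a translation and a constant phase, on this window

$$A=A_{q_*}\big(1+h^{3/4}z+O(h\log^4(1/h))\big).$$

Extend these values to the whole line so that the hypothesis of Lemma 2 holds. The resulting solution has a defect within distance and time $O(\log(1/h))$. By (4), it differs from $A$ there by at most $h^{-C}e^{-\log^2(1/h)}$. So $A$ has the same nonzero winding number. Shifting the origin of time completes the proof of the Theorem. ∎

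## 4. Open problems

For no $b_1\ge b_3$ does smallness of the initial amplitude modulation and phase gradient exclude defects uniformly in $L$. In the sense of possible nucleation from weakly modulated states, both ${\sf L}_1$ and ${\sf L}_3$ reach the BF line in the infinite-size limit. In particular, a saddle-node curve lying beyond BF cannot be an absolute barrier to nucleation.

The Theorem does not show that the *stationary* statistics of phase turbulence have a positive defect density. The Corollary concerns open sets of initial conditions and random initial fields over a finite time. The statistical form of the conjecture of [1] is therefore not decided. To decide it in the negative, it would suffice to show that the turbulent state visits one of these open sets with positive probability.

The initial phase gradient is small, but the initial phase itself need not be. On the stable side, diffusively stable wave trains resist perturbations that are uniformly small, phase included [5]. I do not settle whether such perturbations always suffice for nucleation beyond BF.

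Finally, the sizes and times used here are very large, and I have not estimated $L_*$. The result is consistent with the finite-size phase diagram of [3].
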